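\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm, enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\ints{{\mathbb Z}}
\def\cx{{\mathbb C}}
\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cD{{\mathcal D}}
\def\cH{{\mathcal H}}
\def\cN{{\mathcal N}}
\def\yab{Y_{a,b}}
\def\snv{^{(-)}}
\def\snt{^{(-)T}}
\def\inv{^{-1}}
\def\nom#1{\cN_{#1}}
\def\nomw{\nom{W}}

\title{Common Neighbours, Hamming Graphs\\ and Nomura Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $n\geq 2$ and $q\geq 3$. Chan and Munemasa proved that no type~II matrix has
as its Nomura algebra the Bose-Mesner algebra of a generalized Hamming scheme
$\cH(n,\cA)$, where $\cA$ has $q$ vertices.
We derive this theorem directly from the definitions, by comparing two kinds of
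entries in one matrix equation.

The same computation gives a short proof of their Kronecker decomposition of the
type~II matrices whose Nomura algebras contain the Hamming graph.
\end{abstract}

\section{Introduction}

A {\em type~II matrix} of order $v$ is a $v\times v$ matrix $W$ of non-zero
complex numbers such that
\begin{equation}
\label{EqnTypeII}
\sum_{x=1}^v \frac{W(x,a)}{W(x,b)}=0
\quad\text{whenever $a\neq b$.}
\end{equation}
By the work of Nomura \cite{Nomura} and of Jaeger, Matsumoto and Nomura
\cite{JMN} on spin models, each such matrix determines a Bose-Mesner algebra
$\nomw$, its {\em Nomura algebra}. It is natural to ask which Bose-Mesner
algebras arise in this way.

Let $n\geq 2$ and $q\geq 3$. In \cite{CM}, Chan and Munemasa ruled out the
generalized Hamming scheme $\cH(n,\cA)$ for every association scheme $\cA$ on $q$
vertices. They deduced this from a structure theorem: if the adjacency matrix of
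the Hamming graph $H(n,q)$ lies in $\nomw$, then $W$ is type~II equivalent to a
Kronecker product of $n$ type~II matrices of order $q$. As they report, Suzuki
had earlier settled the case $q=3$.

The proof in \cite{CM}, which is the only one we know of, rests on a recursive
description of the eigenspaces of $H(n,q)$. The quotients of columns of $W$ that
belong to the second largest eigenvalue are classified by means of a quadratic
equation, a case division on the parity of $q$ and a dimension count. The
argument also needs the duality map of $\nomw$ and its closure under the Schur
product, both from \cite{JMN}, together with a product theorem of Suzuki and an
induction on $n$.

We give a proof that uses none of these. If $A\in\nomw$ and $D$ is the diagonal
matrix formed from the quotient of two columns of $W$, then $A$ commutes with
$D\inv AD$. For the Hamming graph, the entries of this equation at distance one
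say that the quotient is constant or sums to zero on each maximal clique. The
entries at distance two say that its restrictions to parallel cliques are
proportional. These two computations make up Lemma~\ref{LemLines}, and the main
theorem of \cite{CM} (Theorem~\ref{ThmMain} below) follows at once. A count of
columns then gives the structure theorem (Theorem~\ref{ThmStructure}).

The commutation comes from the usual argument that $\nomw$ is commutative, see
\cite[Section~3]{CG}, and local equations for the entries of $W$ have been used
before for spin models on distance-regular graphs \cite{CN}. The final
contradiction, a matrix in $\nomw$ that singles out one coordinate, is as in
\cite{CM}. Our contribution is the proof of Lemma~\ref{LemLines} and the direct
passage from it to the two theorems. No proof below depends on a cited result.

Throughout, $I_m$ is the identity matrix and $J_m$ is the all-ones matrix of
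order $m$. The entrywise inverse of a matrix $M$ without zero entries is
written $M\snv$.

\section{Nomura Algebras}

Let $W$ be a type~II matrix of order $v$. For column indices $a$ and $b$, define
the vector $\yab\in\cx^v$ by
\begin{equation*}
\yab(x)=\frac{W(x,a)}{W(x,b)}.
\end{equation*}
A matrix belongs to the {\em Nomura algebra} $\nomw$ if every $\yab$ is one of
its eigenvectors.

Condition (\ref{EqnTypeII}) says that $W\snt W=vI_v$, so $W$ and $W\snv$ are
invertible. For fixed $a$, the vectors $Y_{a,1},\ldots,Y_{a,v}$ are the columns
of a matrix obtained by rescaling the rows of $W\snv$. They therefore form a
basis of $\cx^v$.

Two type~II matrices are {\em type~II equivalent} if one is obtained from the
other by permuting rows and columns and multiplying them by non-zero scalars.
A permutation of the rows of $W$ relabels the rows and columns of the matrices in
$\nomw$. The other operations only permute and rescale the vectors $\yab$, and
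so they leave $\nomw$ unchanged.

\begin{lemma}
\label{LemCommon}
Suppose the adjacency matrix $A$ of a graph lies in $\nomw$, and let $f=\yab$.
Then for all vertices $x$ and $y$,
\begin{equation}
\label{EqnCommon}
\sum_{z}\frac{f(z)}{f(x)}=\sum_{z}\frac{f(y)}{f(z)},
\end{equation}
where $z$ runs over the common neighbours of $x$ and $y$.
\end{lemma}
\begin{proof}
Let $D$ be the diagonal matrix with diagonal $f$. Since $DY_{b,c}=Y_{a,c}$ is an
eigenvector of $A$, the basis $Y_{b,1},\ldots,Y_{b,v}$ consists of eigenvectors
of $D\inv AD$ as well as of $A$. Hence
\begin{equation*}
(D\inv AD)A=A(D\inv AD),
\end{equation*}
and (\ref{EqnCommon}) is the $(x,y)$-entry of this equation.
\end{proof}

\section{Kronecker Products}

The next lemma is due to Jaeger, Matsumoto and Nomura
\cite[Proposition~7]{JMN}. We need it only for the last assertion of
Theorem~\ref{ThmStructure}, and we include a proof for completeness.

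\begin{lemma}
\label{LemTensor}
For type~II matrices $U$ and $V$, we have
$\nom{U\otimes V}=\nom{U}\otimes\nom{V}$.
\end{lemma}
\begin{proof}
For a type~II matrix $W$, let $\cD_a(W)$ be the space of matrices that are
diagonal with respect to the basis $\{\yab\}_b$, so that
$\nomw=\bigcap_a\cD_a(W)$. The vector $Y_{(a,a'),(b,b')}$ of $U\otimes V$ is the
Kronecker product of the vector $\yab$ of $U$ and the vector $Y_{a',b'}$ of $V$.
Thus
\begin{equation*}
\cD_{(a,a')}(U\otimes V)=\cD_a(U)\otimes\cD_{a'}(V).
\end{equation*}
Tensoring with a fixed space commutes with intersection of subspaces, so the
lemma follows on intersecting first over $a$ and then over $a'$.
\end{proof}

\section{Generalized Hamming Schemes}

The vertices of the {\em Hamming graph} $H(n,q)$ are the words in
$\Omega=\{1,\ldots,q\}^n$, and its edges join the pairs of words that disagree in
just one position. Its adjacency matrix is
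\begin{equation*}
A(n)=\sum_{k=1}^n I_q^{\otimes(k-1)}\otimes(J_q-I_q)\otimes I_q^{\otimes(n-k)}.
\end{equation*}

An {\em association scheme} $\cA$ on $q$ vertices is a set of commuting
$01$-matrices that contains $I_q$, sums to $J_q$, is closed under transposition
and spans an algebra $\cB$, its {\em Bose-Mesner algebra}. The {\em generalized
Hamming scheme} $\cH(n,\cA)$ is the scheme whose Bose-Mesner algebra consists of
the matrices in $\cB^{\otimes n}$ that are invariant under all permutations of
the $n$ factors \cite{Godsil}. As $I_q,J_q\in\cB$, this algebra contains $A(n)$.

A {\em line in direction $k$} is a sequence of words $x_1,\ldots,x_q$ that agree
outside position $k$, where $x_i$ has the letter $i$ in position $k$. The {\em
restriction} of $f\in\cx^\Omega$ to this line is the vector
$(f(x_1),\ldots,f(x_q))^T$. A second line $y_1,\ldots,y_q$ in direction $k$ is
{\em adjacent} to the first if $y_i$ is adjacent to $x_i$ for all $i$. Three
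facts are immediate from the definition of $H(n,q)$.
\begin{enumerate}[(a)]
\item
For $i\neq j$, the common neighbours of $x_i$ and $x_j$ are the other $q-2$ words
on their line.
\item
For adjacent lines and $i\neq j$, the common neighbours of $x_i$ and $y_j$ are
$x_j$ and $y_i$.
\item
Any two lines in direction $k$ are joined by a chain of adjacent lines.
\end{enumerate}

\section{When the Hamming graph lies in $\nomw$}

From now on $n\geq 2$, $q\geq 3$, and $W$ is a type~II matrix whose rows are
indexed by $\Omega$.

\begin{lemma}
\label{LemLines}
Suppose $A(n)\in\nomw$, and fix $a$, $b$ and $k$. Then the restrictions of $\yab$
to the lines in direction $k$ are all multiples of a single eigenvector of $J_q$.
\end{lemma}
\begin{proof}
Let $u$ be the restriction of $\yab$ to a line $x_1,\ldots,x_q$ in direction $k$.
Apply (\ref{EqnCommon}) to $x_i$ and $x_j$, using (a), and add $1+u_j/u_i$ to
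both sides. This gives
\begin{equation}
\label{EqnLine}
\sum_{l=1}^q\frac{u_l}{u_i}=\sum_{l=1}^q\frac{u_j}{u_l}
\quad\text{for $i\neq j$.}
\end{equation}
Since $q\geq 3$, the same $j$ can be used for any two values of $i$. So the left
side is a number $\lambda$ independent of $i$, that is, $J_qu=\lambda u$.

Let $w$ be the restriction of $\yab$ to an adjacent line $y_1,\ldots,y_q$. By the
same argument, $J_qw=\mu w$ for some $\mu$. Applying (\ref{EqnCommon}) to $x_i$
and $y_j$, using (b), we get
\begin{equation*}
\frac{u_j}{u_i}+\frac{w_i}{u_i}=\frac{w_j}{u_j}+\frac{w_j}{w_i}
\end{equation*}
for $i\neq j$, and this equation holds trivially for $i=j$. Summing over $j$
yields
\begin{equation*}
\lambda+q\,\frac{w_i}{u_i}=\sum_{j=1}^q\frac{w_j}{u_j}+\mu.
\end{equation*}
The right side does not involve $i$, so $w$ is a multiple of $u$. The lemma now
follows from (c).
\end{proof}

This is all we need for the main theorem of \cite{CM}.

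\begin{theorem}
\label{ThmMain}
If $n\geq 2$ and $\cA$ is an association scheme on $q\geq 3$ vertices, then no
type~II matrix has the Bose-Mesner algebra of $\cH(n,\cA)$ as its Nomura algebra.
\end{theorem}
\begin{proof}
Suppose this algebra equals $\nomw$. Then $A(n)\in\nomw$. The matrix
\begin{equation*}
M=J_q\otimes I_q\otimes\cdots\otimes I_q
\end{equation*}
acts on a vector by applying $J_q$ to its restriction to each line in
direction~$1$. By Lemma~\ref{LemLines}, every $\yab$ is an eigenvector of $M$, so
$M\in\nomw$. But $M$ is not invariant under the exchange of the first two
factors, a contradiction.
\end{proof}

Taking $\cA=\{I_q,J_q-I_q\}$ excludes the ordinary Hamming scheme $\cH(n,q)$.
We next recover the structure theorem of \cite{CM} from the same lemma.

\begin{theorem}
\label{ThmStructure}
Suppose $A(n)\in\nomw$. Then there are type~II matrices $W_1,\ldots,W_n$ of order
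$q$ whose Kronecker product is type~II equivalent to $W$, and for which
\begin{equation*}
\nomw=\nom{W_1}\otimes\cdots\otimes\nom{W_n}.
\end{equation*}
\end{theorem}
\begin{proof}
After rescaling rows and columns, we may assume that the first column of $W$ and
the row indexed by the word $o=(1,\ldots,1)$ consist of ones. Column $a$ of $W$
is then $Y_{a,1}$. Let $g_{a,k}$ be its restriction to the line through $o$ in
direction $k$, and note that $g_{a,k}(1)=1$. By Lemma~\ref{LemLines}, changing
the $k$-th letter of any word from $1$ to $i$ multiplies the value of $Y_{a,1}$
by $g_{a,k}(i)$. Hence
\begin{equation}
\label{EqnColumn}
Y_{a,1}=g_{a,1}\otimes\cdots\otimes g_{a,n}.
\end{equation}

For each $k$, let $W_k$ be a matrix whose columns are the distinct vectors among
the $g_{a,k}$, and let $m_k$ be their number. The entrywise quotient of $g_{a,k}$
by $g_{b,k}$ is the restriction of $\yab$ to a line, so it is an eigenvector of
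$J_q$ with first entry $1$. If $g_{a,k}\neq g_{b,k}$, this eigenvector is not
constant, and therefore its entries sum to zero. Thus
\begin{equation*}
W_k\snt W_k=qI_{m_k},
\end{equation*}
and since $W_k$ has $q$ rows, $m_k\leq q$.

The $q^n$ columns of $W$ are distinct, and by (\ref{EqnColumn}) they occur among
the $m_1\cdots m_n$ columns of $W_1\otimes\cdots\otimes W_n$. It follows that
$m_k=q$ for all $k$. So each $W_k$ is a type~II matrix, and $W$ equals
$W_1\otimes\cdots\otimes W_n$ up to the order of its columns.
Lemma~\ref{LemTensor} gives the formula for $\nomw$.
\end{proof}

As in \cite{CM}, Suzuki's result is the case $q=3$.

\begin{corollary}
A type~II matrix whose Nomura algebra contains the adjacency matrix of $H(n,3)$
is type~II equivalent to the character table of $\ints_3^n$.
\end{corollary}
\begin{proof}
Each $W_k$ constructed above has a column of ones. Any other column $(1,s,t)^T$
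satisfies $1+s+t=0=1+s\inv+t\inv$, so $s$ and $t$ are the two primitive cube
roots of unity. Hence $W_k$ is a character table of $\ints_3$.
\end{proof}

The hypothesis $q\geq 3$ was used only once, directly after (\ref{EqnLine}). It
cannot be dropped, because the Bose-Mesner algebra of $\cH(2,2)$ is a Nomura
algebra \cite{JMN}, see also the end of \cite{CM}.

The proof of Lemma~\ref{LemLines} uses nothing about the graph beyond (a), (b)
and~(c). These hold for the copies of $K_q$ in the Cartesian product of $K_q$
with any connected graph on $m$ vertices. So for $q\geq 3$, a Nomura algebra that
contains the adjacency matrix of such a product also contains $J_q\otimes I_m$.

\begin{thebibliography}{9}

\bibitem{CG}
{\sc Chan, A., and Godsil, C.}
Type-II matrices and combinatorial structures.
{\em Combinatorica 30\/} (2010), 1--24. arXiv:0707.1836.

\bibitem{CM}
{\sc Chan, A., and Munemasa, A.}
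Hamming graphs in Nomura algebras.
{\em Linear Algebra Appl. 435\/} (2011), 330--341. arXiv:1010.1197.

\bibitem{CN}
{\sc Curtin, B., and Nomura, K.}
Some formulas for spin models on distance-regular graphs.
{\em J. Combin. Theory Ser. B 75\/} (1999), 206--236.

\bibitem{Godsil}
{\sc Godsil, C.}
Generalized Hamming schemes.
arXiv:1011.1044, 2010.

\bibitem{JMN}
{\sc Jaeger, F., Matsumoto, M., and Nomura, K.}
Bose-Mesner algebras related to type~II matrices and spin models.
{\em J. Algebraic Combin. 8\/} (1998), 39--72.

\bibitem{Nomura}
{\sc Nomura, K.}
An algebra associated with a spin model.
{\em J. Algebraic Combin. 6\/} (1997), 53--58.

\end{thebibliography}

\end{document}
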